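\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pl}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\te}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{#1}}:\ }

\begin{document}

\title{A short proof of regularity for viscous 3D\\ Boussinesq temperature fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gancedo and Garc\'ia-Ju\'arez proved that the viscous, non-diffusive Boussinesq system in $\R^3$ preserves the $C^{1+\gamma}$, $W^{2,\infty}$ and $C^{2+\gamma}$ regularity of a temperature front. This holds for a short time in general, and for all time when the data are small in critical spaces. We give a short, self-contained proof. We show that the Hessian of the velocity is an explicit multiple of the characteristic function of the patch, plus a function that is H\"older continuous in the whole space. This is seen by comparing each Littlewood--Paley block with that of a half-space at rest. We also correct the range of one Sobolev exponent in the $W^{2,\infty}$ statement.
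\end{abstract}

{\bf Keywords:} Boussinesq system, temperature front, boundary regularity, even Fourier multipliers.

\section{Introduction}

We consider a temperature $\te(x,t)$, with $x\in\R^3$ and $t\geq0$, that is carried without diffusion,
\begin{equation}\label{transport}
\te_t+u\cdot\nabla\te=0,
\end{equation}
by a viscous incompressible fluid on which it acts through buoyancy,
\begin{equation}\label{momentum}
u_t+u\cdot\nabla u-\Delta u+\nabla\pi=\te e_3,\qquad \dv u=0.
\end{equation}
Here $u$ is the velocity, $\pi$ is the pressure and $e_3=(0,0,1)$. This Boussinesq system is a standard model of convection in the ocean and the atmosphere \cite{Majda}. It reduces to the Navier--Stokes equations when $\te=0$. Danchin and Paicu \cite{DP1,DP2} extended to it the Fujita--Kato theory \cite{FK} of global solutions with small critical data.

A temperature front is a solution in which $\te$ jumps across the boundary of a domain $D(t)$ that moves with the fluid. One asks whether $\partial D(t)$ stays as regular as $\partial D(0)$. The model for this question is the vortex patch problem, solved by Chemin \cite{Chemin} and by Bertozzi and Constantin \cite{BC}. For the Boussinesq system, Danchin and Zhang \cite{DZ} propagated $C^{1+\gamma}$ regularity. Gancedo and Garc\'ia-Ju\'arez reached $W^{2,\infty}$ and $C^{2+\gamma}$, first in the plane \cite{GG17} and then, for piecewise H\"older temperatures, in $\R^3$ \cite{GG20}. Their three-dimensional $C^{2+\gamma}$ theorem rests on a long analysis of singular integrals over the front, in isothermal coordinates.

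A second proof was found by Lazar, Li and Xue \cite{LLX}, following the planar work of Chae, Miao and Xue \cite{CMX}. It uses a modified vorticity, five tangent vector fields and striated commutator estimates. It assumes more of the initial velocity, and it also covers $C^{k+\gamma}$ fronts with $k\geq3$, which we do not consider. Miao and Yang \cite{MY} recently adapted that method to large Prandtl numbers.

The purpose of this paper is a simpler proof of the theorems of \cite{GG20}. Let $\Pl$ be the Leray projector and set
\[
\cL F(t)=\int_0^te^{(t-\tau)\Delta}\Pl F(\tau)\,d\tau,\qquad B(u)=\cL\dv(u\otimes u).
\]
We understand \eqref{transport} in the sense of distributions and \eqref{momentum} in the form
\begin{equation}\label{duhamel}
u=e^{t\Delta}u_0-B(u)+\cL(\te e_3).
\end{equation}
Let $X(a,t)$ be the flow of $u$, let $A(\cdot,t)$ be its inverse, and put $D(t)=X(D_0,t)$. The main point is that, if the front is $C^{1+\al}$ and the temperature is $C^\al$ on each side of it, then
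\begin{equation}\label{main}
\nabla^2u=R+h\,1_{D(t)},\qquad R\in L^1(0,T;C^\al(\R^3)),\quad h\in L^\infty(0,T;C^\al(\R^3)).
\end{equation}
The function $h$ is explicit. On the front it equals the jump of $\te$ times $-n\otimes n\otimes(e_3-n_3n)$, where $n$ is the unit normal. Once the jump has been subtracted, what remains to be proved is a H\"older estimate in the whole space, and this can be checked one frequency block at a time. At frequency $2^j$ we freeze the temperature in time and replace the patch by a half-space, at a cost of order $2^{-j\al}$. On a half-space an even multiplier acts as a constant, so there is nothing left to estimate.

By \eqref{main}, the flow is $C^{2+\al}$ up to the front from either side. The $W^{2,\infty}$ and $C^{2+\gamma}$ theorems then follow together from the chain rule. No principal values, surface integrals, tangent vector fields or commutators appear. The solution itself is constructed from a single quadratic estimate, which serves for both large and small data. Beyond textbook facts on function spaces, the heat equation and flows, nothing is quoted.

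Several of the ideas are borrowed. The cancellation of even kernels on half-spaces is the one exploited in \cite{BC}. That even singular integrals preserve piecewise H\"older regularity on $C^{1+\al}$ domains is known from Depauw \cite{Depauw} and from Mateu, Orobitg and Verdera \cite{MOV}; see also \cite{GG22,Vasin}. Lemma \ref{halfspace} is a form of that result, and only its formulation and short proof are offered as new. Comparison with a flat interface at every scale is the usual principle of Schauder theory; see \cite{Dong} for transmission problems. Freezing the temperature in time is a variant of the integration by parts in time in \cite{GG20}. For existence we use the norms of Chemin and Lerner \cite{CL}, Meyer's telescoping sum \cite{Meyer}, and the persistence of regularity along Picard iterates, as in \cite{FLZZ}. The critical norm for small data is that of \cite{GG20}; compare \cite{CP}. For uniqueness we compare temperatures in a space of negative regularity, as in \cite{DP2}.

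Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} correspond to the theorems with the same numbers in the arXiv version of \cite{GG20}. The first and the last, which is the main one, are proved in full. So is the second, except that its Sobolev bound on the velocity is false for part of the stated range of parameters. We prove that bound exactly where it is true. A similar restriction applies to the remarks on two-phase fronts.

\medskip
Section \ref{sec:prel} fixes notation and proves the quadratic estimate. Section \ref{sec:1} constructs the solution and treats $C^{1+\gamma}$ fronts. Section \ref{sec:2} proves \eqref{main} and the $W^{2,\infty}$ theorem, and Section \ref{sec:3} deduces the $C^{2+\gamma}$ theorem.

\section{Function Spaces and Basic Estimates}\label{sec:prel}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. The notation $f\in L^b_T(E)$ means that $t\mapsto\|f(t)\|_E$ belongs to $L^b(0,T)$, and $\|\cdot\|_{b,p}$ is the norm of $L^b_T(L^p)$. H\"older norms include the supremum norm. We use freely the fact that a $C^\al$ function on a closed set, $0<\al<1$, extends to a function in $C^\al(\R^3)$.

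Fix a smooth radial function $\chi$ with $\chi=1$ for $|\xi|\leq1$ and $\chi=0$ for $|\xi|\geq2$. For $j\in\Z$, let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$, and let $\Delta_j=S_j-S_{j-1}$. The following facts can be found in \cite[Chapter 2]{BCD}.

\begin{prop}\label{textbook}
Let $1\leq p\leq q\leq\infty$. Let $M$ be a Fourier multiplier whose symbol is smooth away from the origin and homogeneous of degree $d$. The operators $S_j$ and $\Delta_j$ map $L^p$ to $L^q$ with norm $\lesssim2^{3j(\frac1p-\frac1q)}$, and for some $c>0$ and all $t\geq0$,
\begin{equation}\label{bernstein}
\|\Delta_jf\|_q\lesssim2^{3j(\frac1p-\frac1q)}\|\Delta_jf\|_p,\qquad
\|Me^{t\Delta}\Delta_jf\|_p\lesssim2^{jd}e^{-c4^jt}\|\Delta_jf\|_p.
\end{equation}
Moreover $\|f\|_{\dot H^r}^2\approx\sum_{j\in\Z}4^{jr}\|\Delta_jf\|_2^2$. For non-integer $r>0$,
\begin{equation}\label{holder}
\|f\|_{C^r}\approx\|S_0f\|_\infty+\sup_{j\geq1}2^{jr}\|\Delta_jf\|_\infty,\qquad
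\|f\otimes f\|_{C^r}\lesssim\|f\|_\infty\|f\|_{C^r}.
\end{equation}
\end{prop}

Replacing the supremum in \eqref{holder} by a sum, we see that
\begin{equation}\label{criterion}
\|f\|_{L^b_T(C^{r'})}\lesssim\|S_0f\|_{b,\infty}+\sup_{j\geq1}2^{jr}\|\Delta_jf\|_{b,\infty}\qquad\text{for non-integer } r'\in(0,r).
\end{equation}
By \eqref{bernstein} and Young's inequality in time, for $1\leq a\leq b\leq\infty$,
\begin{equation}\label{heat}
\|\Delta_je^{t\Delta}u_0\|_{b,p}\lesssim2^{-\frac{2j}b}\|\Delta_ju_0\|_p,\qquad
\|\Delta_j\cL F\|_{b,p}\lesssim2^{-2j(1+\frac1b-\frac1a)}\|\Delta_jF\|_{a,p},
\end{equation}
with universal constants.

Next, let $u\in L^1_T(C^{1+\beta})$ be divergence free, with $0<\beta<1$. Its flow consists of volume-preserving diffeomorphisms. Gronwall's inequality for $\partial_t\nabla X=\nabla u(X)\nabla X$ gives
\begin{equation}\label{flow}
\nabla X,\ (\nabla X)^{-1},\ \nabla A\in L^\infty_T(C^\beta),
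\end{equation}
with bounds that depend only on the norm of $u$. For $\te_0\in L^2$, the only solution of \eqref{transport} in $L^\infty_T(L^2)$ is $\te=\te_0\circ A$, and $\|\te(t)\|_p=\|\te_0\|_p$.

Let $E$ be $C^{k+\gamma}$ or $W^{2,\infty}$. For a bounded domain $D_0$, we write $\partial D_0\in E$ if near each boundary point, in suitable orthonormal coordinates, $D_0$ is the region above the graph of a function in $E$. We cover $\partial D_0$ by finitely many such graph parametrizations $Z_0$, defined on slightly smaller discs. We write $\partial D\in L^\infty_T(E)$ if the maps $Z=X(Z_0,t)$ are bounded in $E$ uniformly in $t$. By \eqref{flow}, these charts cannot degenerate and the front cannot touch itself.

Finally, consider the norms
\[
\|u\|_{[r,b,p,q]}=\Big\|\big(2^{jr}\|\Delta_ju\|_{b,p}\big)_{j\in\Z}\Big\|_{\ell^q}.
\]
We call such a norm \emph{admissible} if $\frac12\leq r\leq3$ and $b,p,q\in[2,\infty]$. Two admissible norms are scale invariant and play a special role:
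\[
[u]_\rho=\|u\|_{[\frac12+\frac2\rho,\rho,2,\infty]},\qquad\rho\in\{4,\infty\}.
\]

\begin{lem}\label{quadratic}
There is a universal constant $K$ such that, for $\rho\in\{4,\infty\}$, every admissible norm $\|\cdot\|$ and every $u\in L^\infty_T(L^2)$,
\[
\|B(u)\|\leq K\,[u]_\rho\,\|u\|.
\]
\end{lem}

\begin{proof}
Define $\bar p\in\{12,4\}$ by $\frac3{\bar p}+\frac2\rho=\frac34$. By \eqref{bernstein}, $\|\Delta_lu\|_{\rho,\bar p}\lesssim2^{l/4}[u]_\rho$. Summing over $l\leq k$ gives $\|S_ku\|_{\rho,\bar p}\lesssim2^{k/4}[u]_\rho$. In the telescoping sum
\[
u\otimes u=\sum_{k\in\Z}\big(\Delta_ku\otimes S_ku+S_{k-1}u\otimes\Delta_ku\big),
\]
the $k$-th term has spectrum in $|\xi|\leq2^{k+2}$, so $\Delta_j$ annihilates it unless $k\geq j-2$. With $\frac1a=\frac1b+\frac1\rho$, the inequalities of H\"older and Bernstein give
\[
\|\Delta_j(u\otimes u)\|_{a,p}\lesssim2^{3j/\bar p}\,[u]_\rho\sum_{k\geq j-2}2^{k/4}\|\Delta_ku\|_{b,p}.
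\]
By \eqref{heat}, applying $\cL\dv$ costs a factor $2^{j(-1+\frac2\rho)}$, and $-1+\frac2\rho+\frac3{\bar p}=-\frac14$. Hence
\[
2^{jr}\|\Delta_jB(u)\|_{b,p}\lesssim[u]_\rho\sum_{k\geq j-2}2^{-(k-j)(r-\frac14)}\,2^{kr}\|\Delta_ku\|_{b,p}.
\]
Since $\frac12\leq r\leq3$, Young's inequality for sequences completes the proof.
\end{proof}

\section{Local and global solutions, and $C^{1+\gamma}$ fronts}\label{sec:1}

In this section we construct the solution by iteration. If the iterates are small in one of the norms $[\cdot]_\rho$, then Lemma \ref{quadratic} shows that they inherit every admissible bound of the linear part of \eqref{duhamel}. We take $\rho=4$ for the local result and $\rho=\infty$ for the global one.

\begin{thm}\label{thm1}
There are universal constants $C_0,\delta>0$ with the following property. Let $\gamma\in(0,1)$ and $\ep\in(0,1-\gamma)$. Let $u_0\in H^{\frac12+\gamma+\ep}$ be divergence free, and let $\te_0\in L^p$ for all $1\leq p<\frac3{1-\gamma-\ep}$. Let $0<T<\infty$, and suppose that either
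\begin{equation}\label{local}
\int_0^T\|e^{\tau\Delta}u_0\|_{\dot H^1}^4\,d\tau+T\|\te_0\|_{3/2}^2<C_0
\end{equation}
or
\begin{equation}\label{global}
\|u_0\|_{\dot H^{1/2}}+\|\te_0\|_1<\delta.
\end{equation}
Then \eqref{transport}--\eqref{momentum} has a unique solution on $[0,T]$ with data $(u_0,\te_0)$ such that
\[
\te\in L^\infty_T(L^p),\qquad u\in L^\infty_T(H^{\frac12+\gamma+\ep})\cap L^2_T(H^{\frac32+\mu})\cap L^1_T(C^{1+\gamma+\tilde\ep})
\]
for all $p$ as above, all $\mu\leq\min\{\gamma+\ep,\frac12\}$ and all $0<\tilde\ep<\ep$.

If in addition $u_0\in H^r$ and $\te_0\in H^\kappa$, where $0\leq\kappa<1$ and $\frac12\leq r<2+\kappa$, then $u\in L^\infty_T(H^r)$.
\end{thm}

\begin{rem}
Condition \eqref{local} holds for all small $T$, because $e^{t\Delta}u_0\in L^4(0,\infty;\dot H^1)$. Under \eqref{global} the time $T$ is arbitrary, so by uniqueness the solution is global. If $\te_0=\te_01_{D_0}$ and $\partial D_0\in C^{1+\gamma}$, then $\te=(\te_0\circ A)1_{D(t)}$, and \eqref{flow} gives $\partial D\in L^\infty_T(C^{1+\gamma})$.
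\end{rem}

\begin{proof}
Put $\sigma=\gamma+\ep$, $s=\frac12+\sigma$ and $p_*=\frac3{1-\sigma}>3$, so that $\dot H^s\subset L^{p_*}$. Let $\cV$ be the space of divergence-free fields that lie in $L^\infty_T(H^s)\cap L^2_T(H^1)$ and in $L^1_T(C^{1+\beta})$ for every $\beta\in(0,\sigma)$. For $u\in\cV$, let $\Phi(u)$ be the right side of \eqref{duhamel} with $\te=\te_0\circ A$. Since $u\otimes u$ and $\te$ belong to $L^2_T(L^2)$, the energy inequality for the heat equation gives $\Phi(u)\in L^\infty_T(L^2)\cap L^2_T(H^1)$. The solutions in the theorem are fixed points of $\Phi$ in $\cV$.

\step{Uniform bounds}
Let $u^0=0$ and
\[
u^{n+1}=\Phi(u^n)=w^n-B(u^n),\qquad w^n=e^{t\Delta}u_0+\cL(\te^ne_3),
\]
where $\te^n$ is $\te_0$ transported by $u^n$. The estimates below, read as an induction on $n$, show that $u^n\in\cV$, so the sequence is well defined.

We have $\|\te^n(t)\|_p=\|\te_0\|_p$. Bernstein's inequality and \eqref{heat}, used with $(a,b)=(2,4)$ and with $a=b=\infty$, give
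\begin{align*}
[w^n]_4&\lesssim\|e^{t\Delta}u_0\|_{L^4_T(\dot H^1)}+\sup_j2^{j}\,2^{-3j/2}\,2^{j/2}\,T^{1/2}\|\te_0\|_{3/2},\\
[w^n]_\infty&\lesssim\|u_0\|_{\dot H^{1/2}}+\sup_j2^{j/2}\,2^{-2j}\,2^{3j/2}\|\te_0\|_1.
\end{align*}
The powers of $2$ cancel and the constants are universal. We can therefore choose $C_0$ and $\delta$ so that $[w^n]_\rho\leq\frac1{4K}$, with $\rho=4$ under \eqref{local} and $\rho=\infty$ under \eqref{global}. By Lemma \ref{quadratic} and induction, $[u^n]_\rho\leq\frac1{2K}$. The same lemma then gives $\|u^{n+1}\|\leq\|w^n\|+\frac12\|u^n\|$, so that
\begin{equation}\label{inherit}
\|u^{n+1}\|\leq2\max_{k\leq n}\|w^k\|\qquad\text{for every admissible norm.}
\end{equation}

From now on constants may depend on $T$ and on the data, but not on $n$. By \eqref{heat} and, for $j\leq0$, by \eqref{bernstein} directly,
\begin{equation}\label{gain}
\|\Delta_j\cL(\te^ne_3)\|_{b,p}\lesssim\min\{1,4^{-j}\}\,\|\Delta_j\te^n\|_{b,p}.
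\end{equation}
Let $\mu=\min\{\sigma,\frac12\}$. Since $u_0\in H^s$ and $\te_0\in L^2\cap L^3$, \eqref{heat} and \eqref{gain} bound $w^n$ in the three admissible norms with indices
\[
[s,\infty,2,2],\qquad[\tfrac32+\mu,2,2,2],\qquad[1+\sigma,2,3,\infty].
\]
For the third we use $\|\Delta_ju_0\|_3\lesssim2^{j/2}\|\Delta_ju_0\|_2$. By \eqref{inherit}, $u^n$ is bounded in $L^\infty_T(\dot H^s)$ and in $L^2_T(\dot H^{\frac32+\mu})$, and $\|\Delta_ju^n\|_{2,\infty}\lesssim2^{-j\sigma}$. Also $\|S_0u^n\|_{\infty,\infty}\lesssim\|u^n\|_{\infty,p_*}\lesssim1$.

Let $0<\beta<\sigma$. By \eqref{criterion}, $u^n$ is bounded in $L^2_T(C^\beta)$, and so $u^n\otimes u^n$ is bounded in $L^1_T(C^\beta)$. Since $\te_0\in L^{3/(1-\beta)}$, \eqref{heat} gives, for $j\geq1$,
\[
\|\Delta_ju^{n+1}\|_{1,\infty}\lesssim4^{-j}\big(\|\Delta_ju_0\|_\infty+2^j\|\Delta_j(u^n\otimes u^n)\|_{1,\infty}+\|\Delta_j\te^n\|_{1,\infty}\big)\lesssim4^{-j}\,2^{j(1-\beta)}.
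\]
As $\beta<\sigma$ is arbitrary, \eqref{criterion} shows that $u^n$ is bounded in $L^1_T(C^{1+\beta})$ for every such $\beta$.

Suppose finally that $u_0\in H^r$ and $\te_0\in H^\kappa$, as in the last assertion. The flows of the $u^n$ preserve volume and are uniformly bi-Lipschitz. Hence $\te^n$ is bounded in $L^\infty_T(H^\kappa)$; for $\kappa>0$, change variables in $\iint|f(x)-f(y)|^2|x-y|^{-3-2\kappa}\,dx\,dy$. Since $r<2+\kappa$, \eqref{gain} bounds $w^n$ in the norm with indices $[r,\infty,2,2]$. By \eqref{inherit}, $u^n$ is bounded in $L^\infty_T(\dot H^r)$.

\step{Convergence and uniqueness}
Let $u,\bar u\in\cV$ transport $\te_0$ into $\te,\bar\te$. Put
\[
v=u-\bar u,\qquad\cE(v)(t)=\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\,d\tau.
\]
Since $\te-\bar\te\in L^\infty_T(L^{6/5}\cap L^2)$, we can write $\te-\bar\te=-\Delta\Psi$ with $\nabla\Psi\in L^\infty_T(H^1)$. We have $\partial_t(\te-\bar\te)=-\dv\big((\te-\bar\te)u+\bar\te v\big)$, and the field under the divergence lies in $L^2_T(L^2)$. Testing against $\Psi$ and using $\dv u=0$, we obtain
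\[
\frac12\frac d{dt}\|\nabla\Psi\|_2^2=\int\big(\partial_i\Psi\,\partial_iu_k\,\partial_k\Psi+\bar\te\,v\cdot\nabla\Psi\big)dx
\leq\|\nabla u\|_\infty\|\nabla\Psi\|_2^2+\|\te_0\|_3\|v\|_6\|\nabla\Psi\|_2.
\]
Since $\nabla\Psi(0)=0$, the Sobolev and Gronwall inequalities give $\|\nabla\Psi(t)\|_2^2\lesssim\cE(v)(t)$.

Next, $\Phi(u)-\Phi(\bar u)=-\cL\dv F$, where $F=u\otimes v+v\otimes\bar u+e_3\otimes\nabla\Psi$. By the H\"older and Sobolev inequalities,
\[
\|F\|_2\lesssim(\|u\|_{p_*}+\|\bar u\|_{p_*})\|v\|_2^\sigma\|\nabla v\|_2^{1-\sigma}+\|\nabla\Psi\|_2.
\]
The energy inequality for the heat equation and Young's inequality now give
\[
\cE(\Phi(u)-\Phi(\bar u))(t)\leq\int_0^t\|F\|_2^2\,d\tau\leq\frac14\cE(v)(t)+C\int_0^t\cE(v)\,d\tau.
\]
Here $C$ depends on $u$ and $\bar u$ only through their norms in $L^\infty_T(L^{p_*})$ and $\|\nabla u\|_{1,\infty}$. Therefore
\begin{equation}\label{contraction}
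\sup_{t\leq T}e^{-4Ct}\cE(\Phi(u)-\Phi(\bar u))(t)\leq\frac12\sup_{t\leq T}e^{-4Ct}\cE(u-\bar u)(t).
\end{equation}
This proves uniqueness. One constant $C$ serves for all the iterates, so $u^n$ converges in $L^\infty_T(L^2)\cap L^2_T(H^1)$. By Fatou's lemma the limit $u$ satisfies all the bounds found above. In particular $u\in\cV$, and \eqref{contraction} applied to $u$ and $u^n$ gives $\Phi(u)=u$.
\end{proof}

\section{Local and global regularity of $W^{2,\infty}$ fronts}\label{sec:2}

Two derivatives of the velocity are as regular as a singular integral of $\te$. The fact that $\te$ is bounded is therefore not enough to control the curvature, and the shape of the jump has to be used. In this section we prove \eqref{main} and deduce the following theorem.

\begin{thm}\label{thm2}
Let $\ep,\mu\in(0,1)$ and let $u_0\in H^{\frac32+\ep}$ be divergence free. Let $D_0$ be a bounded domain with $\partial D_0\in W^{2,\infty}$, and let $\te_0=\te_01_{D_0}$ with $\te_0\in C^\mu(\overline D_0)$. Assume \eqref{local} or \eqref{global}. Then the unique solution given by Theorem \ref{thm1} satisfies
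\[
\te=(\te_0\circ A)1_{D(t)},\qquad\partial D\in L^\infty_T(W^{2,\infty}),\qquad u\in L^1_T(W^{2,\infty}).
\]
If $\ep<\frac12+\mu$, then also $u\in L^\infty_T(H^{\frac32+\ep})$.
\end{thm}

\begin{rem}\label{twophase}
The conclusions on the front and the bound in $L^1_T(W^{2,\infty})$ also hold for two-phase data $\te_0=\te_11_{D_0}+\te_21_{D_0^c}$, where $\te_1\in C^\mu(\overline D_0)$ and $\te_2\in C^\mu(D_0^c)\cap L^1$. For such data the Sobolev bound holds if $\ep<\frac12+\frac\mu2$. These restrictions on $\ep$ are not stated in \cite{GG20}. We show at the end of the section that neither threshold can be raised.
\end{rem}

The following lemma contains all the geometry that we need.

\begin{lem}\label{halfspace}
Let $0<\al<1$. Let $\varphi\in C^{1+\al}(\R^3)$ satisfy $|\varphi|+|\nabla\varphi|\geq2c_0>0$, and let $D=\{\varphi>0\}$. Let $M$ be a Fourier multiplier whose symbol $m$ is even, homogeneous of degree zero and smooth away from the origin. Put $\tilde m(\xi)=(1-\chi(2\xi/c_0))m(\xi)$. For $f,g\in C^\al(\R^3)$, the function $h=\tilde m(\nabla\varphi)g$ belongs to $C^\al(\R^3)$, and
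\[
\|\Delta_jM(f+g1_D)-\Delta_j(h1_D)\|_\infty\leq C2^{-j\al}\qquad\text{for }j\geq1.
\]
The constant $C$ and the norm of $h$ are bounded in terms of $\al$, $m$, $c_0$ and the norms of $\varphi,f,g$.
\end{lem}

\begin{proof}
The symbol $\tilde m$ is bounded and Lipschitz, so $h\in C^\al$. By Proposition \ref{textbook} we have $\|\Delta_jMf\|_\infty\lesssim2^{-j\al}$, so we may take $f=0$.

Fix $x\in\R^3$. We first choose a set $H$ such that
\begin{equation}\label{flat}
\int_{B_r(x)}|1_D-1_H|\,dy\lesssim r^{3+\al}\qquad\text{for all }r>0.
\end{equation}
If $|\nabla\varphi(x)|\geq c_0$, let $H$ be the half-space where $\ell(y)=\varphi(x)+\nabla\varphi(x)\cdot(y-x)$ is positive. At a point of $B_r(x)$ where $1_D\neq1_H$ we have $|\ell|\leq|\varphi-\ell|\lesssim r^{1+\al}$. Such points lie in a slab of width $O(r^{1+\al})$, which gives \eqref{flat}. If $|\nabla\varphi(x)|<c_0$, then $|\varphi(x)|>c_0$, and $\varphi$ keeps its sign on a ball of fixed radius about $x$. In this case \eqref{flat} holds with $H=\R^3$ or $H=\emptyset$.

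By \eqref{flat}, $\int_{B_r(x)}|G1_D-G(x)1_H|\,dy\lesssim\|G\|_{C^\al}r^{3+\al}$ for every $G\in C^\al$. Let $k$ be a Schwartz function and $k_j=2^{3j}k(2^j\cdot)$. Summing over the radii $r=2^{i-j}$, we get
\begin{equation}\label{freeze}
|k_j*(G1_D)(x)-G(x)\,k_j*1_H(x)|\lesssim\sum_{i\geq0}2^{3j}\,2^{-5i}\,2^{(i-j)(3+\al)}\lesssim2^{-j\al}.
\end{equation}
The kernels of $\Delta_j$ and $\Delta_jM$ are of this form; call them $\psi_j$ and $k_j$. Applying \eqref{freeze} to each of them, with $G=h$ and $G=g$ respectively, we find
\[
\Delta_jM(g1_D)(x)-\Delta_j(h1_D)(x)=g(x)\,\eta*1_H(x)+O(2^{-j\al}),\qquad\eta=k_j-\tilde m(\nabla\varphi(x))\psi_j.
\]

It remains to see that $\eta*1_H=0$. If $H$ is $\R^3$ or $\emptyset$, this holds because $\int\eta=0$. Otherwise let $\nu$ be the unit normal of $H$, so that $\tilde m(\nabla\varphi(x))=m(\nu)$. Since $m$ is even and homogeneous of degree zero,
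\[
\hat\eta(\tau\nu)=\big(m(\tau\nu)-m(\nu)\big)\hat\psi_j(\tau\nu)=0\qquad\text{for all real }\tau\neq0.
\]
But $\tau\mapsto\hat\eta(\tau\nu)$ is the Fourier transform of $\lambda\mapsto\int_{z\cdot\nu=\lambda}\eta\,dS$. So $\eta$ has zero integral on every plane parallel to $\partial H$, and $\eta*1_H=0$.
\end{proof}

\begin{prop}\label{structure}
Let $0<\al<1$, and let $u_0\in H^r$ be divergence free, with $r>\frac32+\al$. Let $D_0$ be a bounded domain with $\partial D_0\in C^{1+\al}$, and let $\te_0=f_0+g_01_{D_0}\in L^1$ with $f_0,g_0\in C^\al(\R^3)$. Assume \eqref{local} or \eqref{global}. Then \eqref{main} holds, and in particular $u\in L^1_T(W^{2,\infty})$. Moreover,
\begin{equation}\label{hessX}
\nabla^2X=Y_0+Y_11_{D_0},\qquad Y_0,Y_1\in L^\infty_T(C^\al(\R^3)).
\end{equation}
If $\partial D_0\in W^{2,\infty}$, then each chart $Z=X(Z_0,t)$ of the front satisfies
\begin{equation}\label{chain}
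\partial_i\partial_kZ=(Y_0+Y_1)(Z_0,t)[\partial_iZ_0,\partial_kZ_0]+\nabla X(Z_0,t)\,\partial_i\partial_kZ_0.
\end{equation}
\end{prop}

\begin{proof}
Since $u_0\in H^r$ and $\te_0\in L^1\cap L^\infty$, Theorem \ref{thm1} applies with any $\gamma+\ep<1$, on the same time interval. Its last assertion, with $\kappa=0$, gives $u\in L^\infty_T(H^{\min\{r,7/4\}})$, so $u$ is bounded. Fix $\beta$ with $\al<\beta<\min\{1,r-\frac32\}$. Then $u\in L^1_T(C^{1+\beta})$, and by \eqref{holder} the same is true of $u\otimes u$. Thus \eqref{heat} gives, for $j\geq1$,
\begin{equation}\label{regular}
\|\Delta_j\nabla^2(e^{t\Delta}u_0-B(u))\|_{1,\infty}\lesssim\|\Delta_ju_0\|_\infty+2^j\|\Delta_j(u\otimes u)\|_{1,\infty}\lesssim2^{-j\beta}.
\end{equation}
This leaves the last term of \eqref{duhamel}.

\step{Freezing the time}
We have $\nabla^2\Pl(\te e_3)=-\Delta M\te$, where $M$ has the even symbol
\[
m(\xi)=-\frac{\xi\otimes\xi}{|\xi|^2}\otimes\Big(e_3-\frac{\xi_3\,\xi}{|\xi|^2}\Big).
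\]
Since $\int_0^t(-\Delta)e^{(t-\tau)\Delta}d\tau=1-e^{t\Delta}$,
\[
\nabla^2\cL(\te e_3)(t)-M\te(t)=-e^{t\Delta}M\te(t)+\int_0^t(-\Delta)e^{(t-\tau)\Delta}M\big(\te(\tau)-\te(t)\big)\,d\tau.
\]
Because $\te_t=-\dv(u\te)$ and $u\te$ is bounded, $\|\Delta_j(\te(\tau)-\te(t))\|_\infty\lesssim2^j(t-\tau)$. By \eqref{bernstein}, the $j$-th block of the right side is bounded in $L^\infty$ by a multiple of
\[
e^{-c4^jt}+\int_0^t4^je^{-c4^j(t-\tau)}\,2^j(t-\tau)\,d\tau\lesssim e^{-c4^jt}+2^{-j}.
\]
Integrating in $t$ and adding \eqref{regular}, we obtain
\begin{equation}\label{elliptic}
\|\Delta_j(\nabla^2u-M\te)\|_{1,\infty}\lesssim2^{-j\beta}\qquad\text{for }j\geq1.
\end{equation}

\step{Flattening the front}
Use a partition of unity to glue the local defining functions of $D_0$ with the constant $1$ inside $D_0$ and the constant $-1$ outside. This gives $\varphi_0\in C^{1+\al}(\R^3)$ with $D_0=\{\varphi_0>0\}$ and $\inf(|\varphi_0|+|\nabla\varphi_0|)>0$. By \eqref{flow}, the functions $\varphi=\varphi_0\circ A$, $f=f_0\circ A$ and $g=g_0\circ A$ satisfy the hypotheses of Lemma \ref{halfspace} uniformly in $t$. Also $D(t)=\{\varphi>0\}$ and $\te=f+g1_{D(t)}$.

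Let $h=\tilde m(\nabla\varphi)g\in L^\infty_T(C^\al)$ and $R=\nabla^2u-h1_{D(t)}$. The function $S_0R$ is bounded because $u$ and $h$ are. By \eqref{holder} and Lemma \ref{halfspace},
\[
\|R(t)\|_{C^\al}\lesssim1+\sum_{j\geq1}2^{j\al}\|\Delta_j(\nabla^2u-M\te)(t)\|_\infty.
\]
The right side is integrable in $t$ by \eqref{elliptic}, since $\beta>\al$. This proves \eqref{main}.

\step{The flow}
For a velocity that is smooth in $x$, differentiating $\partial_t\nabla X=\nabla u(X)\nabla X$ and varying the constants gives
\begin{equation}\label{variation}
\partial_i\partial_kX(t)=\nabla X(t)\int_0^t(\nabla X)^{-1}\,\nabla^2u(X,\tau)[\partial_iX,\partial_kX]\,d\tau.
\end{equation}
Apply this to mollifications of $u$ in $x$. They are bounded in $L^1_T(W^{2,\infty})$ and converge in $L^1_T(C^1)$, so their flows converge uniformly together with their gradients. For $a\notin\partial D_0$ and almost every $\tau$, the function $\nabla^2u(\cdot,\tau)$ is continuous at $X(a,\tau)$, by \eqref{main}. Since $\partial D_0$ has measure zero, dominated convergence shows that \eqref{variation} holds for $u$ itself, in the sense of distributions.

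Now insert \eqref{main} in \eqref{variation} and note that $1_{D(\tau)}(X(a,\tau))=1_{D_0}(a)$ does not depend on $\tau$. This gives \eqref{hessX}, where $Y_0$ and $Y_1$ are the right side of \eqref{variation} with $R$ and $h$, respectively, in place of $\nabla^2u$. They belong to $L^\infty_T(C^\al)$ by \eqref{flow}, because $C^\al$ is an algebra that is stable under Lipschitz changes of variable.

Finally, let $e$ be the vertical direction of the graph chart $Z_0$. For small $\lambda>0$, the map $Z_0+\lambda e$ takes values in $D_0$, where $X(\cdot,t)$ is $C^2$ with Hessian $Y_0+Y_1$. Apply the chain rule to $X(Z_0+\lambda e,t)$ and let $\lambda\to0$. This yields \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} and Remark \ref{twophase}]
Apply Proposition \ref{structure} with $\al=\min\{\mu,\frac\ep2\}$. For the theorem take $f_0=0$, and let $g_0$ be a H\"older extension of $\te_0|_{D_0}$. For the remark extend $\te_1$ and $\te_2$, and take $f_0=\te_2$ and $g_0=\te_1-\te_2$. Then $u\in L^1_T(W^{2,\infty})$ and the right side of \eqref{chain} is bounded, so $\partial D\in L^\infty_T(W^{2,\infty})$.

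For the Sobolev bound, let $|y|\leq1$. Outside a set of measure $O(|y|)$ we have $|\te_0(x+y)-\te_0(x)|\lesssim|y|^\mu$. When $\te_0$ has compact support, it follows that $\|\te_0(\cdot+y)-\te_0\|_2^2\lesssim|y|^{2\mu}+|y|$, and hence
\begin{equation}\label{Hkappa}
\te_0\in H^\kappa\qquad\text{for all }\kappa<\min\{\mu,\tfrac12\}.
\end{equation}
For two-phase data we have instead $\|\te_0(\cdot+y)-\te_0\|_2^2\lesssim|y|^\mu\|\te_0\|_1+|y|$, so $\te_0\in H^\kappa$ for all $\kappa<\frac\mu2$. In both cases the last assertion of Theorem \ref{thm1}, with $r=\frac32+\ep$, completes the proof.
\end{proof}

\step{The restrictions on $\ep$ are needed}
The examples that follow are not used elsewhere. Let $u_0=0$, $\te_0\in L^1\cap L^\infty$ and $0<\kappa<\frac12$, and suppose that $u\in L^\infty_T(H^{2+\kappa})$. Then $u\otimes u\in L^\infty_T(H^2)$. By \eqref{heat}, $B(u)$ belongs to $L^\infty_T(H^{2+\kappa})$, and hence so does $\cL(\te e_3)$. Freezing $\te$ at time zero as above, we find
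\[
-\Delta\cL(\te e_3)(t)=(1-e^{t\Delta})\Pl(\te_0e_3)+W(t),\qquad\|\Delta_jW(t)\|_2\lesssim2^jt.
\]
The frequencies $|\xi|\leq t^{-1/(1+\kappa)}$ of $W(t)$ are bounded in $\dot H^\kappa$. Therefore
\begin{equation}\label{necessary}
\int_{t^{-1/2}\leq|\xi|\leq t^{-1/(1+\kappa)}}|\xi|^{2\kappa}\,\big|\widehat{\Pl(\te_0e_3)}\big|^2\,d\xi\leq C\qquad\text{for almost every small }t.
\end{equation}
As $t\to0$, the number of balls $B_1(2^ke_1)$ contained in this shell tends to infinity. On these balls $|\widehat{\Pl(\te_0e_3)}|\geq\frac12|\hat\te_0|$.

Let $\mu<\frac12$, and let $\zeta\in C_c^\infty(D_0)$ have integral $1$. The lacunary series $\te_0=\zeta\sum_{k\geq1}2^{-k\mu}\cos(2^kx_1)$ belongs to $C^\mu$. For large $k$ we have $|\hat\te_0|\gtrsim2^{-k\mu}$ on a ball of fixed radius about $2^ke_1$. With $\kappa=\mu$, each such ball contributes a fixed amount to \eqref{necessary}, which therefore fails. So $u\notin L^\infty_T(H^{\frac32+\ep})$ whenever $\ep\geq\frac12+\mu$.

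For two-phase data, let $\zeta\neq0$ be a real Schwartz function with spectrum in the unit ball. Take
\[
\te_1=\te_2=\sum_{k\geq k_0}2^{-k\mu}\zeta(x/R_k)\cos(2^kx_1),\qquad R_k^3=2^{k\mu}k^{-2},
\]
with $k_0$ large. This function belongs to $C^\mu\cap L^1$. The $k$-th ball contributes at least a fixed multiple of $2^{k(2\kappa-\mu)}k^{-2}$ to \eqref{necessary}, which therefore fails for $\kappa>\frac\mu2$.

\section{Local and global regularity of $C^{2+\gamma}$ fronts}\label{sec:3}

The velocity cannot be $C^{2+\gamma}$ across the front, since its Hessian jumps there. However, Proposition \ref{structure} already gives this regularity on each side, and the main theorem of \cite{GG20} needs no further estimate.

\begin{thm}\label{thm3}
Let $\gamma\in(0,1)$ and $0<\ep<\min\{\frac12,1-\gamma\}$, and let $u_0\in H^{\frac32+\gamma+\ep}$ be divergence free. Let $D_0$ be a bounded domain with $\partial D_0\in C^{2+\gamma}$, and let $\te_0=\te_01_{D_0}$ with $\te_0\in C^\gamma(\overline D_0)$. Let $T$ satisfy \eqref{local}, or let $T$ be arbitrary if \eqref{global} holds. Then \eqref{transport}--\eqref{momentum} has a unique solution on $[0,T]$ with data $(u_0,\te_0)$ such that
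\[
\te=(\te_0\circ A)1_{D(t)},\qquad\partial D\in L^\infty_T(C^{2+\gamma}),\qquad u\in L^\infty_T(H^{\frac32+\gamma+\ep})\cap L^1_T(W^{2,\infty}).
\]
\end{thm}

\begin{rem}
With $f_0$ and $g_0$ chosen as for Remark \ref{twophase}, the same proof covers two-phase data with $\te_1\in C^\gamma(\overline D_0)$ and $\te_2\in C^\gamma(D_0^c)\cap L^1$. The conclusions on the front and the bound in $L^1_T(W^{2,\infty})$ are unchanged. The Sobolev bound holds if $\frac32+\gamma+\ep<2+\frac\gamma2$.
\end{rem}

\begin{proof}
Existence and uniqueness follow from Theorem \ref{thm1}. Put $r=\frac32+\gamma+\ep$. The hypothesis on $\ep$ says exactly that $\frac32+\gamma<r<2+\min\{\gamma,\frac12\}$. So \eqref{Hkappa}, with $\mu=\gamma$, and the last assertion of Theorem \ref{thm1} give $u\in L^\infty_T(H^r)$.

Proposition \ref{structure} applies with $\al=\gamma$, $f_0=0$ and $g_0$ a H\"older extension of $\te_0|_{D_0}$. It gives $u\in L^1_T(W^{2,\infty})$ and the identity \eqref{chain}. In that identity $Y_0$, $Y_1$ and $\nabla X$ belong to $L^\infty_T(C^\gamma)$, and $Z_0\in C^{2+\gamma}$. Hence $\partial_i\partial_kZ\in L^\infty_T(C^\gamma)$, that is, $\partial D\in L^\infty_T(C^{2+\gamma})$.
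\end{proof}

\end{document}
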